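\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{MainTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Uh}{\mathrm{U}_{\hbar}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\miura}{\mathrm{Miura}}
\newcommand{\gklo}{\mathrm{GKLO}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
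\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sslash}{/\!\!/}
\newcommand{\hamp}{/\!\!/_{\psi}\,}
\newcommand{\lhamp}{N^L_+\,\backslash\!\!\backslash_{-\psi}\,}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Cyclic Vectors, a Resolvent Identity,\\ and Quantum Toda Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kalmykov's explicit isomorphism between the truncated shifted Yangian of $\fsl_2$ and the quantum Toda lattice for $\GL_N$, including its compatibility with the Gerasimov--Kharchev--Lebedev--Oblezin homomorphism and the finite Miura transform. Generators of the Toda lattice come from the companion form of a matrix with a cyclic vector. All relations between the difference operators are read off from one commutator with the resolvent of the matrix of generators of $\gl_N$. No Hecke algebras, shuffle products, projectors or affine Grassmannians are used.
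\end{abstract}

\section{Introduction}

The quantum Toda lattice appears in representation theory in several forms. In the Kazhdan--Kostant construction \cite{Kostant79}, its Hamiltonians are the bi-invariant differential operators on $\GL_N$, viewed in the two-sided Whittaker reduction
\[
\cT=\lhamp \D_\hbar(\GL_N)\hamp N_+^R .
\]
The derived Satake equivalence \cite{BF} identifies $\cT$ with the equivariant homology of the affine Grassmannian. By \cite[Appendix B]{BFN}, this homology is the \emph{truncated shifted Yangian} $\rY^0_{-2N}(\fsl_2)$, the image of a shifted Yangian in an algebra $\cA$ of difference operators under the \emph{GKLO homomorphism} \cite{GKLO}.

Kalmykov \cite{Kalmykov26} made the resulting isomorphism explicit and proved it algebraically. Let $X$ be the transposed matrix of coordinates on $\GL_N$, let $E$ be the matrix of left-invariant vector fields, and let $A(u)$ be its Capelli determinant. The following is the main result of his paper \cite[Theorems 8.8 and 8.10]{Kalmykov26}; it appears below as Theorems~\ref{thm:difference} and~\ref{thm:main}.

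\begin{MainTheorem}
There is an isomorphism of $\C[\hbar]$-algebras $\rY^0_{-2N}(\fsl_2)\xrightarrow{\sim}\cT$ given by
\begin{alignat*}{2}
d_1(u)&\mapsto A(u), &\qquad d_2(u)&\mapsto A(u-\hbar)^{-1},\\
x_+(u)&\mapsto -\bigl((u-E)^{-1}X\bigr)_{1N}, &\qquad x_-(u)&\mapsto \bigl(X^{-1}(u-E)^{-1}\bigr)_{1N}.
\end{alignat*}
Moreover, $\cA$ is isomorphic to $\lhamp\D_\hbar^{\gen}(\GL_N)\sslash N_-^R$, and these two isomorphisms identify the GKLO map with the finite Miura transform.
\end{MainTheorem}

To our knowledge, the only proof of this explicit statement is the one in \cite{Kalmykov26}. It builds the two halves of the Yangian from degenerate affine Hecke algebras and shuffle algebras. It also uses the Kirillov projector of \cite{Kalmykov25}, the extremal projector, exactness and monoidality of the Kostant--Whittaker reduction, and identities for quantum comatrices. A different algebraic description of the Toda lattice, as a spherical nil-Hecke algebra, is due to Ginzburg \cite{Ginzburg}. It applies to every simply connected semisimple group and relies on the Gelfand--Graev action.

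The goal of this paper is a proof that needs none of these tools. Its inputs are the Poincar\'e--Birkhoff--Witt theorem, the invariance of the Capelli determinant, and linear algebra. Since $\rY^0_{-2N}(\fsl_2)$ is by definition a subalgebra of $\cA$, it suffices to find generators of $\cT$, embed $\cT$ in $\cA$, and compute their images. The defining relations of the Yangian never have to be checked. There are two main ideas.

The first concerns generators. One cannot simply lift them from the classical limit, because the natural grading of $\cT$ is not bounded below, see \cite{Ginzburg,Li}. Let $v$ be the last column of $X$ and $\phi$ the first row of $X^{-1}$. We show that the one-sided reduction $\lhamp\D_\hbar(\GL_N)$ is obtained from the semi-direct product $\Uh(\gl_N)\ltimes\C[v]$ by inverting $\det X$. This semi-direct product is a free Harish-Chandra bimodule, and its Whittaker reduction is non-negatively graded. Both the generation of $\cT$ and the injectivity of the Miura transform then reduce to elementary facts about conjugation of matrices.

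The second concerns relations. The resolvent $R=(u-E)^{-1}$ satisfies
\[
[\phi_N,(Rv)_1]=\hbar\,R_{1N}\cdot\phi Rv .
\]
After the Miura transform, the components of non-zero weight of this identity say that the shift operators commute. The residues of its component of weight zero say that the raising and lowering operators are mutually inverse.

Several ingredients come from earlier work. The statement, and the plan of comparing the two algebras inside $\cA$ by the Miura transform, are Kalmykov's. The Miura bimodule is due to Ginzburg and Kazhdan \cite{GK}, and an analog of Theorem~\ref{thm:difference} is proved by other means in \cite{Ginzburg}. Lemma~\ref{lm:generators} is the usual argument with the Kostant slice \cite{Kostant78} and the Kazhdan grading. The corresponding descriptions of the classical Toda lattice and of Zastava spaces are in \cite[Section 2]{FKPRW} and \cite{FR}. The density argument in Lemma~\ref{lm:injective} is of the kind used in \cite{KNV} and \cite[Section 5]{Kalmykov26}. Splitting a vector operator into shift components by polynomials in $E$ goes back to Green \cite{Green}, and the components we obtain are the classical raising and lowering operators, see \cite{MolevGT}. What we add is the use of the localization and of the resolvent identity in place of the tools listed above. The other results of \cite{Kalmykov26}, on shuffle algebras, monopole operators and the comparison with geometry, are not discussed here.

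\subsection*{Structure of the paper}
Section~\ref{sect:prelim} contains the definitions. In Section~\ref{sect:kw}, we describe the one-sided reduction and find generators of $\cT$. In Section~\ref{sect:miura}, we construct the Miura transform and evaluate it on these generators. In Section~\ref{sect:toda}, we apply the resolvent identity and prove the theorem.

\section*{List of notations}
\begin{center}
\begin{tabular}{c|l}
$\U$, $\D$ & $\Uh(\gl_N)$ and $\D_\hbar(\GL_N)$\\
$K$, $\cA$ & localization of $\Uh(\h)$ and difference operators over it\\
$\chi(u)$, $\pi_i$ & $\prod_j(u-w_j)$ and $\prod_{j\ne i}(w_i-w_j)$\\
$\cH$, $\Lambda$ & Hessenberg matrices and the bidiagonal matrix with diagonal $w$\\
$\Q_+$, $\Q_-$, $\B$ & Whittaker quotient, parabolic quotient, Miura bimodule\\
$\cW$ & left Whittaker reduction of $\D$\\
$\cT$, $\cM$ & Kostant--Whittaker reduction and parabolic restriction of $\cW$\\
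$v$, $\phi$, $\Delta$ & last column of $X$, first row of $X^{-1}$, and $\det X$
\end{tabular}
\end{center}

\section{Preliminaries}\label{sect:prelim}

In this section, we set up the objects in the theorem, with the conventions of \cite{Kalmykov26}. All algebras are over $\C[\hbar]$, and rational functions of $u$ are expanded in powers of $u^{-1}$.

\subsection{Notations for $\GL_N$}

Let $G=\GL_N(\C)$. Let $N_+$ and $N_-$ be its upper and lower unitriangular subgroups, with Lie algebras $\n_\pm$. Let $\h$ be the diagonal subalgebra and $\fb_-=\n_-\oplus\h$. We write $e_i$ for the standard basis columns and $\epsilon_i$ for their weights.

The algebra $\U=\Uh(\gl_N)$ is generated by the entries of a matrix $E=(E_{ij})$ subject to $[E_{ij},E_{kl}]=\hbar(\delta_{jk}E_{il}-\delta_{li}E_{kj})$. Put
\[
w_i=E_{ii}+(N-i)\hbar,\qquad \chi(u)=\prod_j(u-w_j),\qquad \pi_i=\pi_i(w)=\prod_{j\neq i}(w_i-w_j).
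\]
Let $K$ be the localization of $\Uh(\h)=\C[\hbar][w_1,\dots,w_N]$ at all $w_i-w_j+k\hbar$ with $i\ne j$ and $k\in\mathbb Z$.

The Capelli determinant is
\[
A(u)=\sum_{\sigma\in S_N}\mathrm{sgn}(\sigma)\,\bigl(u-(N-1)\hbar-E\bigr)_{\sigma(1)1}\bigl(u-(N-2)\hbar-E\bigr)_{\sigma(2)2}\cdots(u-E)_{\sigma(N)N}.
\]
Its coefficients are $G$-invariant \cite[Section 7.1]{MolevBook}. The first index $j$ moved by a non-trivial $\sigma$ satisfies $\sigma(j)>j$, so
\begin{equation}\label{eq:hc}
A(u)\equiv\chi(u)\pmod{\n_-\U}.
\end{equation}

\subsection{Harish-Chandra bimodules and their reductions}

A \emph{Harish-Chandra bimodule} $F$ is a left $\U$-module with a compatible algebraic action of $G$. We denote the derivative of this action by $\ad$. The right action of $\U$ is $x\xi=\xi x-\hbar\,\ad(\xi)x$ for $\xi\in\gl_N$. The bimodule is \emph{free} if $F=\U\otimes V$ for a representation $V$ of $G$, possibly infinite-dimensional. A \emph{Harish-Chandra algebra} is an algebra with an algebraic action of $G$ and an equivariant homomorphism from $\U$ such that $[\xi,x]=\hbar\,\ad(\xi)x$.

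A column $y$ with entries in a Harish-Chandra algebra is a \emph{vector} if $\ad(E_{ab})y_i=\delta_{bi}y_a$. A row $\eta$ is a \emph{covector} if $\ad(E_{ab})\eta_j=-\delta_{aj}\eta_b$. The Leibniz rule gives
\begin{equation}\label{eq:ad}
\ad(E_{ab})(E^k)_{ij}=\delta_{bi}(E^k)_{aj}-\delta_{aj}(E^k)_{ib}.
\end{equation}
Hence $E^ky$ is a vector and $\eta E^k$ is a covector, while $(E^ky)_1$, $(\eta E^k)_N$, $(E^k)_{1N}$ and $\eta E^ky$ are $N_+$-invariant.

Let $\psi$ be the character of $\n_+$ with $\psi(E_{ij})=\delta_{i+1,j}$, and let $\n_+^{\psi}=\{\xi-\psi(\xi)\mid\xi\in\n_+\}$.

\begin{Definition}
For a Harish-Chandra bimodule $F$, put
\[
\Q_+(F)=F/F\n_+^\psi,\qquad \Q_-(F)=K\otimes_{\Uh(\h)}(F/\n_-F),\qquad \B(F)=\Q_-(F)/\Q_-(F)\n_+^\psi .
\]
The \emph{Kostant--Whittaker reduction} is $F\hamp N_+=\Q_+(F)^{N_+}$. The \emph{parabolic restriction} is $F^{\gen}\sslash N_-=\Q_-(F)^{N_-}$, where $N_-$ acts $K$-linearly. Both map to the \emph{Miura bimodule} $\B(F)$.
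\end{Definition}

If $F$ is a Harish-Chandra algebra, so that $F^{\gen}=K\otimes_{\Uh(\h)}F$ is an algebra, then multiplication of representatives makes both reductions into algebras. It also gives a left action of $F^{\gen}\sslash N_-$ on $\Q_-(F)$ commuting with the right action of $F$, and makes $\B(F)$ an $(F^{\gen}\sslash N_-,\,F\hamp N_+)$-bimodule. The algebra $F^{\gen}\sslash N_-$ is graded by weights, and an element $m$ of weight $\lambda$ satisfies
\begin{equation}\label{eq:shift}
m\,f(w)=f(w-\hbar\lambda)\,m,\qquad f\in K .
\end{equation}

Now let $F=\U\otimes V$ be free. By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{eq:pbw}
\Q_+(F)\cong\Uh(\fb_-)\otimes V,\qquad \Q_-(F)\cong (K\otimes V)\otimes_{\C[\hbar]}\Uh(\n_+),\qquad \B(F)\cong K\otimes V .
\end{equation}
These $\C[\hbar]$-modules are torsion-free and \emph{separated}, meaning that no non-zero element is divisible by all powers of $\hbar$. Modulo $\hbar$, they become the spaces of regular $V$-valued functions of a matrix $E$ ranging, respectively, over
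\begin{itemize}\itemsep=0pt
\item the space $\cH$ of \emph{Hessenberg matrices}, defined by $E_{i,i+1}=1$ and $E_{ij}=0$ for $j>i+1$;
\item the upper triangular matrices with distinct diagonal entries;
\item the matrices $\Lambda(w)$ with distinct diagonal entries $w_1,\dots,w_N$, ones immediately above the diagonal, and zeros elsewhere.
\end{itemize}
An element $g\in G$ replaces $E$, a vector $y$ and a covector $\eta$ by $g^\T E(g^\T)^{-1}$, $g^\T y$ and $\eta(g^\T)^{-1}$. Thus $N_+$ acts on the first space through conjugation by \emph{lower} unitriangular matrices, and $N_-$ acts on the second through \emph{upper} unitriangular ones.

We will use two elementary facts. First, if $\hbar x$ is invariant in a torsion-free module, then so is $x$. Second, a map from a separated module to a torsion-free one is injective if it is injective modulo $\hbar$.

\subsection{Differential operators}

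Let $\D=\D_\hbar(G)$ be generated by $\cO(G)$ and $p_{ij}=\hbar\,\partial/\partial x_{ij}$, and put $X_{ij}=x_{ji}$. The right and left translations are generated by
\[
E_{ij}=E^R_{ij}=\sum_\alpha x_{\alpha i}p_{\alpha j},\qquad E^L_{ij}=-\sum_\alpha x_{j\alpha}p_{i\alpha}.
\]
These make $\D$ a Harish-Chandra algebra in two commuting ways. We mark the left structure by a superscript $L$, and usually leave the right one unmarked. We have $\D=\U\otimes\cO(G)=\U^L\otimes\cO(G)$. In particular, every operator invariant under left translations lies in $\U$.

With $p=(p_{ij})$, the formulas above read $E=Xp$ and $E^L=N\hbar-pX$, so
\begin{equation}\label{eq:leftright}
X^{-1}EX=N\hbar-E^L .
\end{equation}
They also show that the columns of $X$ are vectors and the rows of $X^{-1}$ are covectors for the right structure. For the left structure, the rows of $X$ are covectors and the columns of $X^{-1}$ are vectors.

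Let $\Q^L(\D)=\D/\D\n_+^{L,-\psi}$, and define
\[
\cW=\lhamp\D=\Q^L(\D)^{N_+^L},\qquad \cT=\cW\hamp N_+^R,\qquad \cM=\cW^{\gen}\sslash N_-^R .
\]
Here $\cW$ is a Harish-Chandra algebra for the right structure, and $\cT$ is the \emph{quantum Toda lattice}. The functions
\[
v_i=X_{iN},\qquad \phi_j=(X^{-1})_{1j},\qquad \Delta^{\pm1}=(\det X)^{\pm1}
\]
are $N_+^L$-invariant, so they define commuting elements of $\cW$. The column $v$ is a vector and the row $\phi$ is a covector. The element $\Delta$ is $N_\pm$-invariant and normalizes $\U$, since $[E_{ij},\Delta]=\hbar\delta_{ij}\Delta$.

\subsection{Truncated shifted Yangian}

Let $\cA=K[\bu_1^{\pm1},\dots,\bu_N^{\pm1}]$ be the algebra in which the $\bu_i$ commute and $\bu_if(w)=f(w+\hbar\epsilon_i)\bu_i$. The shifted Yangian $\rY_{-N,N}(\gl_2)$ is generated by the coefficients of currents $d_1(u)$, $d_2(u)$, $x_\pm(u)$. Its GKLO homomorphism to $\cA$ \cite[Theorem 2.35]{FPT} is
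\begin{equation}\label{eq:gklo}
\begin{aligned}
d_1(u)&\mapsto\chi(u), & d_2(u)&\mapsto\chi(u-\hbar)^{-1},\\
x_+(u)&\mapsto-\sum_i\frac{1}{(u-w_i)\pi_i}\,\bu_i^{-1},\qquad & x_-(u)&\mapsto\sum_i\frac{1}{(u-w_i-\hbar)\pi_i}\,\bu_i .
\end{aligned}
\end{equation}

\begin{Definition}\label{def:yangian}
The \emph{truncated shifted Yangian} $\rY^0_{-2N}(\fsl_2)$ is the image of this homomorphism, that is, the subalgebra of $\cA$ generated by the coefficients of the four series on the right in \eqref{eq:gklo}. We denote its inclusion into $\cA$ by $\gklo_N$.
\end{Definition}

\section{Kostant--Whittaker reduction and cyclic vectors}\label{sect:kw}

In this section, we find generators of $\cT$. The same lemma is applied twice, first to the left structure and then to the right one.

\begin{Lemma}\label{lm:generators}
Let $F$ be the semi-direct product of $\U$ with the polynomial algebra in the entries of finitely many vectors $y$. Then $F\hamp N_+$ is generated by the coefficients of $A(u)$ and the elements $(E^ky)_1$ with $0\le k<N$. For covectors $\eta$ in place of vectors, the same holds with $(\eta E^k)_N$. Both statements remain true for the character $-\psi$.
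\end{Lemma}

\begin{proof}
Grade $F$ by
\begin{equation}\label{eq:grading}
\deg\hbar=1,\qquad \deg E_{ij}=i-j+1,\qquad \deg y_i=i,\qquad \deg\eta_j=N+1-j .
\end{equation}
The left ideal $F\n_+^\psi$, the operators $\ad(E_{ij})$ and the proposed generators are homogeneous. By \eqref{eq:pbw}, the graded space $\Q_+(F)$ lives in non-negative degrees.

For $E\in\cH$, let $g$ be the matrix with rows $e_1^\T,e_1^\T E,\dots,e_1^\T E^{N-1}$. It is lower unitriangular, and $gEg^{-1}$ is the companion matrix of $\det(u-E)$ by the Cayley--Hamilton theorem. The entries of $gy$ are the $(E^ky)_1$. An invariant polynomial function satisfies $f(E,y)=f(gEg^{-1},gy)$, so it is a polynomial in the classical limits of the proposed generators. For covectors, take instead the matrix $g^{-1}$ with columns $E^{N-1}e_N,\dots,Ee_N,e_N$. It is again lower unitriangular, $gEg^{-1}$ depends only on $\det(u-E)$, and the entries of $\eta g^{-1}$ are the $(\eta E^k)_N$.

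Thus a homogeneous $t\in F\hamp N_+$ has the form $t=t_0+\hbar t_1$, where $t_0$ is a polynomial in the generators, of the same degree as $t$. The element $t_1$ is invariant and has smaller degree, so we conclude by induction.

Finally, the element $\mathrm{diag}(1,-1,1,\dots)\in G$ exchanges $\psi$ and $-\psi$ and changes the generators at most by signs.
\end{proof}

Let $\cW^+\subset\cW$ be the subalgebra generated by $\U$ and the $v_i$. Let $\cW^-$ be the one generated by $\U$ and the $\phi_j$.

\begin{Proposition}\label{prop:W}\quad
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The natural maps $\U\ltimes\C[v]\to\cW^+$ and $\U\ltimes\C[\phi]\to\cW^-$ are isomorphisms.
\item[$(2)$] We have $\Delta\in\cW^+$, $\Delta^{-1}\in\cW^-$, and $\cW=\bigcup_{k\ge0}\Delta^{-k}\cW^+$. In particular, $\cW$ is generated by $\U$, $v$ and $\phi$, and it is an increasing union of free Harish-Chandra bimodules.
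\item[$(3)$] In $\cW$, we have $\phi E^kv=\delta_{k,N-1}$ for $0\le k<N$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) By \eqref{eq:pbw}, the module $\Q^L(\D)\cong\Uh(\fb^L_-)\otimes\cO(G)$ is torsion-free. Modulo $\hbar$, it is the algebra of functions of $(X,H)\in G\times\cH$, where $H=-E^L$. By \eqref{eq:leftright},
\begin{equation}\label{eq:classical}
E=XHX^{-1},\qquad v=Xe_N,\qquad \phi=e_1^\T X^{-1}\pmod\hbar .
\end{equation}
Every pair $(E,v)$ with $v$ cyclic for $E$ arises in this way: if $X$ has columns $E^{N-1}v,\dots,Ev,v$, then $X^{-1}EX\in\cH$. Likewise, every pair $(E,\phi)$ with $\phi$ cyclic arises by taking $X^{-1}$ with rows $\phi,\phi E,\dots,\phi E^{N-1}$. Cyclic pairs are dense. Hence the maps from the two semi-direct products to $\Q^L(\D)$ are injective modulo $\hbar$, and therefore injective.

(2) Let $\D^\pm=\U^L\ltimes\C[X^{\pm1}]\subset\D$, where $\C[X^{\pm1}]$ means the polynomial algebra in the entries of $X$ or of $X^{-1}$, according to the sign. By \eqref{eq:pbw}, $\Q^L(\D^\pm)$ embeds in $\Q^L(\D)$, and $\Q^L(\D)=\bigcup_k\Delta^{-k}\Q^L(\D^+)$. Taking invariants gives
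\[
\cW=\bigcup_k\Delta^{-k}\bigl(\lhamp\D^+\bigr).
\]
Apply Lemma~\ref{lm:generators} to the left structure. The coefficients of $A^L(u)$ are invariant under left translations, so they lie in $\U$. By \eqref{eq:leftright}, the remaining generators of $\lhamp\D^+$ and $\lhamp\D^-$ are, respectively,
\[
\bigl(X(E^L)^k\bigr)_{iN}=\bigl((N\hbar-E)^kv\bigr)_i,\qquad \bigl((E^L)^kX^{-1}\bigr)_{1j}=\bigl(\phi(N\hbar-E)^k\bigr)_j .
\]
Therefore $\lhamp\D^\pm\subset\cW^\pm$. Since $\Delta^{\pm1}$ is an invariant element of $\D^\pm$, the first sentence of (2) follows. The bimodule $\Delta^{-k}\cW^+=\U\otimes\Delta^{-k}\C[v]$ is free by (1), because $\Delta$ normalizes $\U$.

(3) By \eqref{eq:leftright}, $\phi E^kv=\bigl((N\hbar-E^L)^k\bigr)_{1N}$. The class of this element in $\Q^L(\U^L)\cong\Uh(\fb_-^L)$ has degree $k+1-N$ for the grading \eqref{eq:grading}. It is therefore zero for $k<N-1$ and a complex number for $k=N-1$. Reducing modulo $\hbar$ shows that this number is $(H^{N-1})_{1N}=1$.
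\end{proof}

\begin{Corollary}\label{cor:generators}
The algebra $\cT$ is generated by the coefficients of $A(u)$ and the elements $(E^kv)_1$, $(\phi E^k)_N$ with $0\le k<N$.
\end{Corollary}

\begin{proof}
Let $\cT'$ be the subalgebra they generate. By Lemma~\ref{lm:generators} and Proposition~\ref{prop:W}(1), it contains the images of $\cW^\pm\hamp N_+$. In particular, $\Delta^{-1}\in\cT'$.

Let $x\in\cW$ represent $t\in\cT$, so that $\ad(\xi)x\in\cW\n_+^\psi$ for all $\xi\in\n_+$. By Proposition~\ref{prop:W}(2), for large $k$ we have $\Delta^kx\in\cW^+$ and $\ad(\xi)(\Delta^kx)\in\cW^+\n_+^\psi$ for all $\xi\in\n_+$. Then $\Delta^kt$ comes from $\cW^+\hamp N_+$, and so $t\in\cT'$.
\end{proof}

\section{Finite Miura transform}\label{sect:miura}

In this section, we embed $\cT$ into $\cM$ and compute the images of the generators.

\subsection{Injectivity}

\begin{Lemma}\label{lm:injective}
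The maps $\cT\to\B(\cW)$ and $\cM\to\B(\cW)$ are injective. The algebra $\cM$ is non-zero and torsion-free as a left $K$-module.
\end{Lemma}

\begin{proof}
The functors $\Q_\pm$, $\B$ and $\n_\pm$-invariants commute with direct limits. By Proposition~\ref{prop:W}(2), it is enough to prove injectivity and torsion-freeness with $\cW$ replaced by a free bimodule. Torsion-freeness is then clear from \eqref{eq:pbw}.

Injectivity can be checked modulo $\hbar$. We must show that an equivariant function on $\cH$, or on the upper triangular matrices with distinct diagonal entries, is zero if it vanishes at every $\Lambda(w)$.

By the proof of Lemma~\ref{lm:generators}, two Hessenberg matrices with the same characteristic polynomial are conjugate under a lower unitriangular matrix. So the orbits of the $\Lambda(w)$ contain all Hessenberg matrices with distinct eigenvalues, and these are dense in $\cH$. An upper triangular matrix with distinct diagonal entries $w_i$ is conjugate to $\mathrm{diag}(w)$, hence to $\Lambda(w)$, under an upper unitriangular matrix. This proves both cases.

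Finally, evaluate at $\hbar=0$, $X=1$, $H=\Lambda(w)$ for some distinct numbers $w_i$. By \eqref{eq:classical}, this gives a homomorphism $\cW\to\C$ that kills $\n_-$ and none of the denominators of $K$. It descends to $\Q_-(\cW)$, so $1\neq0$ there.
\end{proof}

\subsection{Shift operators}

Write $\cl{x}$ for the class of $x\in\cW$ in $\Q_-(\cW)$. For a column or a row $y$, write $\cl y$ for the \emph{column} of the classes of its entries. Let $L$ be the upper triangular matrix of operators on $\Q_-(\cW)$ defined by
\[
L_{ii}\,m=w_i\,m,\qquad L_{ij}\,m=m\,E_{ij}\quad(i<j).
\]
Its entries commute with the left action of $K$.

\begin{Lemma}\label{lm:triangular}
For all $k\ge0$,
\[
\cl{E^kv}=L^k\cl v,\qquad \cl{E^ke_N}=L^k\cl{e_N},\qquad \cl{\phi E^k}=(L^\T+\hbar)^k\cl\phi .
\]
\end{Lemma}

\begin{proof}
Let $y$ be $E^kv$ or $E^ke_N$, and let $\eta=\phi E^k$. We have $[E_{ij},y_j]=\hbar y_i$ for $i<j$; for $E^ke_N$, this is \eqref{eq:ad} together with $i\neq N$. We also have $[\eta_i,E_{ij}]=\hbar\eta_j$ for all $i,j$. Therefore
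\begin{align*}
(Ey)_i&=\sum_{j<i}E_{ij}y_j+w_iy_i+\sum_{j>i}y_jE_{ij},\\
(\eta E)_j&=\sum_{i>j}E_{ij}\eta_i+(w_j+\hbar)\eta_j+\sum_{i<j}\eta_iE_{ij}.
\end{align*}
The first sum in each line lies in $\n_-\cW$. Hence $\cl{Ey}=L\cl y$ and $\cl{\eta E}=(L^\T+\hbar)\cl\eta$, and the lemma follows by induction.
\end{proof}

If a column has zero entries in all positions after $j$, then applying $L-w_j$ makes the $j$-th entry zero as well. The same holds for $L^\T$ with the order reversed. Consequently,
\begin{equation}\label{eq:CH}
\Bigl(\prod_{j>i}(L-w_j)\Bigr)_{ab}=0\ \text{ for }a>i,\qquad
\Bigl(\prod_{j<i}(L^\T-w_j)\Bigr)_{ab}=0\ \text{ for }a<i .
\end{equation}
Taking $i=N+1$ in the second formula gives $\chi(L^\T)=0$. For $1\le i\le N$, define
\begin{equation}\label{eq:bars}
\bar v_i=\Bigl(\prod_{j>i}(L-w_j)\cl v\Bigr)_i,\qquad \bar\phi_i=\Bigl(\prod_{j<i}(L^\T-w_j)\cl\phi\Bigr)_i .
\end{equation}

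\begin{Remark}
For a polynomial $f$, an entry of $f(L)$ is a sum over chains of indices. Each chain contributes the product of the off-diagonal entries along it, times the divided difference of $f$ at the corresponding $w_j$. For the two polynomials in \eqref{eq:bars}, this gives
\begin{align*}
\bar v_i&=\sum_{i_1>\dots>i_s>i}\ \prod_{j>i,\ j\notin I}(w_i-w_j)\,\cl{v_{i_1}E_{i_2i_1}\cdots E_{ii_s}},\\
\bar\phi_i&=\sum_{i_1<\dots<i_s<i}\ \prod_{j<i,\ j\notin I}(w_i-w_j)\,\cl{\phi_{i_1}E_{i_1i_2}\cdots E_{i_si}},
\end{align*}
where $I=\{i_1,\dots,i_s\}$ and the empty chains contribute multiples of $\cl{v_i}$ and $\cl{\phi_i}$. So these are exactly the elements $Z_{iN}$ and $Z^*_{1i}$ of \cite[Section 8]{Kalmykov26}. We will only use the form \eqref{eq:bars}.
\end{Remark}

\begin{Proposition}\label{prop:M}
The elements $\bar v_i$ and $\bar\phi_i$ lie in $\cM$ and have weights $\epsilon_i$ and $-\epsilon_i$. Together with $K$, they generate $\cM$. The map $\cM\to\B(\cW)$ is bijective.
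\end{Proposition}

\begin{proof}
By Lemma~\ref{lm:triangular}, the column $c=\prod_{j>i}(L-w_j)\cl v$ is a $K$-linear combination of the columns $\cl{E^kv}$. So $\bar v_i=c_i$ has weight $\epsilon_i$, and $\ad(E_{ab})c_i=\delta_{bi}c_a$ for $a>b$. This vanishes by \eqref{eq:CH}. In the same way, the column $c$ defining $\bar\phi_i$ satisfies $\ad(E_{ab})c_i=-\delta_{ai}c_b=0$ for $a>b$, and $c_i$ has weight $-\epsilon_i$.

Let $\cM'\subset\cM$ be generated by $K$ and these elements, and let $S=\cM'\U\subset\Q_-(\cW)$. Since $L$ is triangular,
\[
\bar v_i\in\prod_{j>i}(w_i-w_j)\,\cl{v_i}+\sum_{j>i}K\cl{v_j}\U,\qquad
\bar\phi_i\in\prod_{j<i}(w_i-w_j)\,\cl{\phi_i}+\sum_{j<i}K\cl{\phi_j}\U .
\]
The leading coefficients are invertible in $K$, so all $\cl{v_i}$ and $\cl{\phi_i}$ lie in $S$ by induction. Since $\U v_i\subset\sum_jv_j\U$, we get $Sv_i\subset\sum_j\cM'\cl{v_j}\U\subset S$, and similarly $S\phi_i\subset S$. By Proposition~\ref{prop:W}(2), $S$ is a right $\cW$-submodule containing $K$. Hence $S=\Q_-(\cW)$.

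We have $\cM'\n_-=0$ by invariance, and $\cM'\h\subset\cM'$. Therefore $\Q_-(\cW)=\cM'\Uh(\n_+)$, and $\cM'$ maps onto $\B(\cW)$. As $\cM\to\B(\cW)$ is injective by Lemma~\ref{lm:injective}, it is bijective and $\cM'=\cM$.
\end{proof}

\begin{Definition}
The \emph{finite Miura transform} $\miura_N\colon\cT\to\cM$ is the composition of $\cT\to\B(\cW)$ with the inverse of $\cM\to\B(\cW)$.
\end{Definition}

Thus $m=\miura_N(t)$ means that $m\cdot1=1\cdot t$ in the bimodule $\B(\cW)$. If also $m'\cdot 1=1\cdot t'$, then $mm'\cdot1=m\cdot1\cdot t'=1\cdot tt'$. So $\miura_N$ is an algebra homomorphism, and it is injective by Lemma~\ref{lm:injective}.

\subsection{Images of the generators}

Let $R=(u-E)^{-1}=\sum_{k\ge0}E^ku^{-k-1}$.

\begin{Proposition}\label{prop:images}
The Miura transform sends $A(u)$ to $\chi(u)$, and
\begin{alignat}{2}
(Rv)_1&\mapsto\sum_i\frac1{(u-w_i)\pi_i}\,\bar v_i, &\qquad (\phi R)_N&\mapsto\sum_i\frac1{(u-w_i-\hbar)\pi_i}\,\bar\phi_i,\label{eq:currents}\\
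R_{1N}&\mapsto\frac1{\chi(u)}, &\qquad \phi Rv&\mapsto\frac1{\chi(u-\hbar)}.\label{eq:corners}
\end{alignat}
\end{Proposition}

\begin{proof}
The claim about $A(u)$ is \eqref{eq:hc}. The projection $\pr\colon\Q_-(\cW)\to\B(\cW)$ turns right multiplication by $\xi\in\n_+$ into the scalar $\psi(\xi)$. So it turns $L$ into the bidiagonal matrix $\Lambda=\Lambda(w)$ with entries in $K$. By Lemma~\ref{lm:triangular},
\[
\pr\cl{Rv}=(u-\Lambda)^{-1}\pr\cl v,\qquad \pr\cl{\phi R}=(u-\hbar-\Lambda^\T)^{-1}\pr\cl\phi ,
\]
and $\pr\cl{R_{1N}}=\bigl((u-\Lambda)^{-1}\bigr)_{1N}=\chi(u)^{-1}$.

Put $\Pi_i=\prod_{j\ne i}(\Lambda-w_j)$. Lagrange interpolation gives
\[
(u-\Lambda)^{-1}=\sum_i\frac{\Pi_i}{(u-w_i)\pi_i}.
\]
Moreover, $e_j^\T(\Lambda-w_j)=e_{j+1}^\T$ for $j<N$, and $e_j^\T(\Lambda^\T-w_j)=e_{j-1}^\T$ for $j>1$. Comparing with \eqref{eq:bars}, we find
\[
e_1^\T\,\Pi_i\,\pr\cl v=\pr(\bar v_i),\qquad e_N^\T\,\Pi_i^\T\,\pr\cl\phi=\pr(\bar\phi_i).
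\]
This proves \eqref{eq:currents}.

Finally, $\chi(L^\T)=0$ implies that $\chi(u-\hbar)\cl{\phi R}=\chi(u-\hbar)(u-\hbar-L^\T)^{-1}\cl\phi$ is polynomial in $u$. Multiplying its $j$-th entry by $v_j$ on the right and summing, we see that $\chi(u-\hbar)\cl{\phi Rv}$ is polynomial too. By Proposition~\ref{prop:W}(3), it is $1+O(u^{-1})$. Hence it equals $1$.
\end{proof}

\section{Toda lattice}\label{sect:toda}

In this section, we identify $\cM$ with the algebra of difference operators and deduce the main theorem.

\begin{Theorem}\label{thm:difference}
There is a $K$-linear algebra isomorphism
\[
\cA\xrightarrow{\sim}\cM=\lhamp\D^{\gen}_\hbar(\GL_N)\sslash N_-^R,\qquad \bu_i\mapsto\bar\phi_i,\qquad \bu_i^{-1}\mapsto\bar v_i .
\]
\end{Theorem}

\begin{proof}
Since $\phi$ is a covector, $[\phi_N,E]=\hbar\,e_N\phi$. Hence $[\phi_N,R]=R\,[\phi_N,E]\,R=\hbar\,Re_N\phi R$. The function $\phi_N$ commutes with the functions $v_j$, so
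\begin{equation}\label{eq:resolvent}
[\phi_N,(Rv)_1]=\hbar\,R_{1N}\cdot\phi Rv .
\end{equation}
Each of the four factors is $N_+$-invariant, so we may apply the Miura transform. Put $a_i=\pi_i^{-1}\bar v_i$ and $b_i=\pi_i^{-1}\bar\phi_i$. The coefficient of $u^{-1}$ in \eqref{eq:currents} shows that $\phi_N\mapsto\sum_jb_j$. By Proposition~\ref{prop:images} and \eqref{eq:shift}, identity \eqref{eq:resolvent} becomes
\begin{equation}\label{eq:master}
\sum_{i,j}\left(\frac1{u-w_i-\hbar\delta_{ij}}\,b_ja_i-\frac1{u-w_i}\,a_ib_j\right)=\frac{\hbar}{\chi(u)\chi(u-\hbar)} .
\end{equation}

For $i\ne j$, the component of weight $\epsilon_i-\epsilon_j$ gives $b_ja_i=a_ib_j$. The component of weight zero is an equality of rational functions of $u$ with values in $\mathrm{Frac}(K)\otimes_K\cM$. This space contains $\cM$ by Lemma~\ref{lm:injective}. Taking residues at $u=w_i$ and at $u=w_i+\hbar$, we get
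\[
a_ib_i=\frac1{\pi_i(w)\,\pi_i(w-\hbar\epsilon_i)},\qquad b_ia_i=\frac1{\pi_i(w)\,\pi_i(w+\hbar\epsilon_i)} .
\]
On the other hand, \eqref{eq:shift} gives, for all $i$ and $j$,
\[
a_ib_j=\frac1{\pi_i(w)\,\pi_j(w-\hbar\epsilon_i)}\,\bar v_i\bar\phi_j,\qquad
b_ja_i=\frac1{\pi_j(w)\,\pi_i(w+\hbar\epsilon_j)}\,\bar\phi_j\bar v_i .
\]
For $i=j$, it follows that $\bar v_i\bar\phi_i=\bar\phi_i\bar v_i=1$. For $i\ne j$, both coefficients equal
\[
\frac{w_i-w_j}{(w_i-w_j-\hbar)\,\pi_i\pi_j},
\]
so $\bar v_i$ commutes with $\bar\phi_j$. Since $\bar v_i=\bar\phi_i^{-1}$, all these elements commute. Together with \eqref{eq:shift}, this shows that the homomorphism $\cA\to\cM$ is well defined.

It is surjective by Proposition~\ref{prop:M}. It sends distinct monomials in the $\bu_i^{\pm1}$ to invertible elements of distinct weights. These are linearly independent over $K$, because $\cM$ is non-zero and torsion-free. So it is injective.
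\end{proof}

\begin{Theorem}\label{thm:main}
The assignment
\begin{alignat*}{2}
d_1(u)&\mapsto A^R(u), &\qquad d_2(u)&\mapsto A^R(u-\hbar)^{-1},\\
x_+(u)&\mapsto -\bigl((u-E^R)^{-1}X\bigr)_{1N}, &\qquad x_-(u)&\mapsto \bigl(X^{-1}(u-E^R)^{-1}\bigr)_{1N}
\end{alignat*}
defines an isomorphism of $\C[\hbar]$-algebras $\rY^0_{-2N}(\fsl_2)\xrightarrow{\sim}\cT$. With the isomorphism of Theorem~$\ref{thm:difference}$ as the bottom arrow, the following square commutes:
\[
\begin{CD}
\rY^0_{-2N}(\fsl_2) @>{\sim}>> \lhamp\D_\hbar(\GL_N)\hamp N_+^R\\
@V{\gklo_N}VV @VV{\miura_N}V\\
\cA @>{\sim}>> \lhamp\D^{\gen}_\hbar(\GL_N)\sslash N_-^R .
\end{CD}
\]
\end{Theorem}

\begin{proof}
Identify $\cM$ with $\cA$ by Theorem~\ref{thm:difference}, so that $\miura_N$ is an injective homomorphism $\cT\to\cA$. The four series in the statement are $A(u)$, $A(u-\hbar)^{-1}$, $-(Rv)_1$ and $(\phi R)_N$. Their coefficients generate $\cT$ by Corollary~\ref{cor:generators}. Their images are the four series in \eqref{eq:gklo} by Proposition~\ref{prop:images}. By Definition~\ref{def:yangian}, $\miura_N$ is therefore an isomorphism of $\cT$ onto $\rY^0_{-2N}(\fsl_2)$. Its inverse is the required map, and the square commutes by construction.
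\end{proof}

\begin{Remark}
As in \cite[Section 8]{Kalmykov26}, we reduced by the left action first. Reducing by both actions at once gives the same algebras, for the following reason.

Let $\mathfrak c=\mathrm{span}(E_{ij}\mid j\le i<N)$, and let $C$ be the image of $\Uh(\mathfrak c^L)$ in $\Q^L(\D)$. It is $N_+^L$-stable, since $\mathfrak c+\n_+$ is a Lie subalgebra. The entries $H_{ij}$ with $j\le i<N$, the coefficients of $\det(u-H)$, and the entries of $XH^ke_N$ with $0\le k<N$ are coordinates on $\mathrm{Mat}_{N\times N}\times\cH$. So the multiplication map
\[
C\otimes_{\C[\hbar]}\bigl(\lhamp\D^+\bigr)\to\Q^L(\D^+)
\]
is bijective modulo $\hbar$. By torsion-freeness and the grading \eqref{eq:grading}, it is bijective. Inverting $\Delta$ gives $C\otimes_{\C[\hbar]}\cW\cong\Q^L(\D)$, and in particular $C^{N_+^L}=\C[\hbar]$. The simultaneous quotients of $\D$ are thus $C\otimes_{\C[\hbar]}\Q_\pm(\cW)$. The modules $\Q_\pm(\cW)$ are flat over $\C[\hbar]$ by Proposition~\ref{prop:W}(2) and \eqref{eq:pbw}, so the $N_+^L$-invariants of these quotients are $\Q_\pm(\cW)$.
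\end{Remark}

\end{document}
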